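# Global Controllability and Minimum Transfer Time of a Rotational Inverted Pendulum with N Links

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines which motions the motor of a rotational inverted pendulum can produce, and how quickly. The Euler-Lagrange model is extended to $N$ passive links. Under an explicit algebraic condition, a smooth torque takes any state exactly to any other state in any prescribed time $T>0$. The condition always holds for one link, and it holds for almost all parameters for every $N$. Between different configurations, neither having all its links horizontal, the least peak torque is of order $T^{-2}$ for every $N$. Chains of thin bars can be swung up at this cost with no condition on their parameters, and the uncontrollable two-bar chains are identified exactly. For one link, a horizontal end position adds a logarithmic factor to the minimum time, and its coefficient is determined.

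## 1. Introduction

An underactuated mechanism must move some of its joints through inertial coupling alone. Balancing robots and cranes work in this way, and the rotational inverted pendulum, or Furuta pendulum, is a standard laboratory example. Duart, Montero, Ospina and González [1] derived its equations of motion, compared them with a CAD model under a torque pulse, and described the phase cylinder of the unforced pendulum. Cazzolato and Prime [2] give the model with all principal moments of inertia, and the unforced bifurcations are studied in [3]. Here the trajectory analysis of [1] is extended to the driven system, in its full phase space and with any number of links.

Earlier work on driven pendulums is of three main kinds. Energy methods give a swing-up without prescribing its duration [4,5], and time-optimal swing-up is known for one planar link when the state of the base is ignored [6]. Local controllability has been studied for weightless two-link mechanisms [7] and for linearized chains on a cart [8]. The closest global result known to the author is Caiado's [9], which concerns the four link variables of a double pendulum on a cart and gives no bound on the time. For general systems, Beauchard and Pozzoli [10] recently gave a sufficient condition for small-time controllability in terms of quadratic Lie brackets.

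This work proves three theorems, in which the position and velocity of the arm are also controlled.

- **Theorem 1** gives transfers between all states in any time, for $N$ links, with the optimal order $T^{-2}$ of the torque. By comparison, a controllable linear system with one input and the same number of states needs order $T^{-(2N+2)}$ in the worst case [11].
- **Theorem 2** treats thin bars with arbitrary parameters and gives a necessary and sufficient condition for two bars.
- **Theorem 3** gives the minimum time under a large torque bound for one link, including the model of [1].

The proofs use recurrence in the manner of Lobry and Bonnard [12,13] (see also [14]), a scaling argument of the kind developed by Coron [15], and the symmetric products of Lewis and Murray [16]. The main new steps are the rank calculation for arbitrary $N$ and the analysis of the horizontal position.

Section 2 describes the mechanism. Sections 3 and 4 collect the tools, and Section 5 derives the model. Section 6 lists the steps of the proof, Section 7 carries them out, and Section 8 concludes.

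## 2. Mechanism Considered

A motor turns a horizontal arm about a vertical axis. The tip of the arm carries a chain of $N\ge1$ rigid links whose hinges are parallel to the arm. Every joint can turn fully. The center of mass of each link lies on its long axis, which is a principal axis, as is the hinge direction.

**Table 1.** Variables and parameters

| Quantity | Symbol |
|---|---|
| Length and moment of inertia of the arm | $L_0,\ I_0>0$ |
| Mass and length of link $i$ | $m_i,\ L_i>0$ |
| Distance from its inner hinge to its center of mass | $l_i>0$ |
| Its central moment about the hinge direction | $I_i>0$ |
| Its other transverse moment and its axial moment | $J_i\ge J_i'\ge0$ |
| Angle of the arm | $\theta_0$ |
| Angle of link $i$ from the upward vertical | $\theta_i$ |

Angles are taken modulo $2\pi$. The *shape* is $\theta=(\theta_1,\dots,\theta_N)$, the *configuration* is $q=(\theta_0,\theta)$, and the *state* is $z=(q,\dot q)$. A shape is *flat* if every link is horizontal. There are $2^N$ flat shapes, labeled by $\sigma_i=\sin\theta_i=\pm1$.

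A link is a *thin bar* if its mass lies on its segment of length $L_i$ and is not all at the two ends. Then $J_i=I_i$ and $J_i'=0$. The equations of [1] correspond to $N=1$ and $J_1=J_1'=0$.

## 3. Underactuated Systems

A system is *controllable* if any state $z^-$ can be steered to any state $z^+$. It is *controllable in any time* if the duration $T>0$ can also be prescribed.

Consider an analytic system $\dot z=f_0(z)+uf_1(z)$ on a connected manifold of dimension $d$. Its *rank* at $z$ is the dimension spanned there by $f_0$, $f_1$ and their iterated Lie brackets. Three classical facts will be used [12,13,17].

**(F1)** (Nagano) The rank is constant along trajectories of piecewise constant controls.

**(F2)** (Lobry, Bonnard) Suppose that the rank is $d$ everywhere and that $f_0$ is complete, with a dense set of recurrent points. Then any two states are joined by a piecewise constant control with $|u|\le1$.

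**(F3)** (Krener) If the rank at $z$ is $d$, there is a control with $d$ constant pieces, $|u|\le1$, for which the derivative of the endpoint from $z$ with respect to the $d$ positive durations is invertible.

## 4. Euler-Lagrange

With $L=K-U$ and motor torque $\tau$, the equations are

$$\frac{d}{dt}\frac{\partial L}{\partial\dot q}-\frac{\partial L}{\partial q}=(\tau,0,\dots,0)^T-R\dot q. \tag{1}$$

The constant positive semidefinite matrix $R$ describes viscous friction in the joints. It does not couple $\theta_0$ with $\theta$, and it may be zero.

Put $t=\varepsilon s$ and $\tau=\varepsilon^{-2}u$. Equation (1) keeps its form under the replacements

$$g\to\varepsilon^2g,\qquad R\to\varepsilon R,\qquad (q,\dot q)\to(q,\varepsilon\dot q).$$

Call the resulting system $\Sigma_\varepsilon$. The limit $\Sigma_0$ has neither weight nor friction.

Throughout, $C$ denotes positive constants that may depend on the mechanism and on the end states. If $|\tau|\le M$, the energy balance gives $\dot K\le C(M+1)\sqrt K$. Every transfer of duration $T$ therefore satisfies

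$$\operatorname{dist}(q^-,q^+)\le CT+C(M+1)T^2. \tag{2}$$

The balance also gives $|\dot K|\le C(M+1)(1+K)$, so solutions exist for all times.

## 5. Modeling of the N-Link Pendulum

### 5.1. Kinetic Energy

Write $x_i=\cos\theta_i$ and $y_i=\sin\theta_i$. Relative to the tip of the arm, the center of mass of link $i$ has horizontal offset $\bar y_i=\sum_{j<i}L_jy_j+l_iy_i$. Its height $\bar x_i$ is given by the same formula in $x$. Twice the kinetic energy of the link is

$$m_i\big[(L_0\dot\theta_0+\dot{\bar y}_i)^2+\bar y_i^2\dot\theta_0^2+\dot{\bar x}_i^2\big]+I_i\dot\theta_i^2+(J_iy_i^2+J_i'x_i^2)\dot\theta_0^2 .$$

Let $\bar m_i=\sum_{j>i}m_j$, and define

$$h_i=m_il_i+\bar m_iL_i,\qquad c_{ii}=I_i+m_il_i^2+\bar m_iL_i^2,\qquad c_{ij}=c_{ji}=L_ih_j\quad(i<j),$$

$$b=c+\operatorname{diag}(J_i-J_i'-I_i),\qquad a=I_0+\sum_i(m_iL_0^2+J_i').$$

The matrix $c$ is positive definite with positive entries. For thin bars $b=c$, and for $N=1$ one has $b>0$. Adding the energies of all the bodies gives

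$$K=\tfrac12A\dot\theta_0^2+\dot\theta_0\dot Y+\tfrac12|\dot\theta|^2, \tag{3}$$

$$A=a+y^Tby,\qquad Y=L_0\,h\cdot y,\qquad |\dot\theta|^2=\dot x^Tc\,\dot x+\dot y^Tc\,\dot y. \tag{4}$$

Gradients and inner products on the torus of shapes refer to the metric in (4).

### 5.2. Potential Energy

Up to a constant, $U=g\,h\cdot x$.

### 5.3. Euler-Lagrange Equations

Let $\mu=A\dot\theta_0+\dot Y$ be the angular momentum about the motor axis. Without friction, the arm equation is $\dot\mu=\tau$, and the equation of link $i$ is

$$\sum_jc_{ij}\big[\cos(\theta_i-\theta_j)\ddot\theta_j+\sin(\theta_i-\theta_j)\dot\theta_j^2\big]+L_0h_ix_i\ddot\theta_0-x_i(by)_i\dot\theta_0^2-gh_iy_i=0. \tag{5}$$

Set $X=\nabla Y$ and $D=A-|X|^2>0$. Then $K=\frac12D\dot\theta_0^2+\frac12|\dot\theta+\dot\theta_0X|^2$. If $p$ is the momentum conjugate to $\theta$, the system $\Sigma_0$ has control field $\partial/\partial\mu$ and Hamiltonian

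$$H=\tfrac12|p|^2+\frac{(\mu-p\cdot X)^2}{2D}. \tag{6}$$

### 5.4. Condition on the Parameters

For $\sigma\in\{\pm1\}^N$, let

$$G_\sigma=c^{-1}\operatorname{diag}(\sigma_ih_i),\qquad \Delta_\sigma=\operatorname{diag}\big((b\sigma)_i/h_i\big).$$

**Condition (H).** For every $\sigma$, the matrices $I$, $G_\sigma$ and $\Delta_\sigma$ generate the algebra of all real $N\times N$ matrices.

This is automatic for $N=1$. It also holds if each $\Delta_\sigma$ has distinct diagonal entries. Indeed, the algebra then contains all diagonal matrices and the matrix $G_\sigma^{-1}$, which has no zero entry.

Entry $i$ of $\Delta_\sigma$ is a nonconstant affine function of $J_i$ and does not involve the other $J_j$. So, with the remaining parameters fixed, (H) holds outside finitely many hyperplanes in $(J_1,\dots,J_N)$. For thin bars the same is true in $(I_1,\dots,I_N)$.

## 6. Procedure

Let $\mathcal A$ be the smallest vector space of functions of the shape that contains $D$ and is closed under

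$$f\mapsto Xf,\qquad (f,\tilde f)\mapsto\langle\nabla f,\nabla\tilde f\rangle .$$

Call a shape *regular* if the differentials of these functions span the cotangent space there. The proof has seven steps.

*1)* Join states with regular shapes in the weightless system.

*2)* Restore weight and friction.

*3)* Find the regular shapes under (H).

*4)* Show that thin bars are regular when upright or hanging.

*5)* Deduce the controllability theorems.

*6)* Find the fastest growth near the horizontal position.

*7)* Deduce the minimum time.

## 7. Results

### *1) The weightless system*

**Lemma 1.** *Suppose that a regular shape exists. There is an open set $\Omega$, invariant under the free motion of $\Sigma_0$, that contains all states with regular shape. On $\Omega$ the rank of $\Sigma_0$ is full, and any two states are joined by a piecewise constant control with $|u|\le1$.*

*Proof.* Let $\mathcal P$ consist of the analytic functions whose Hamiltonian fields are finite combinations, with analytic coefficients, of fields in the Lie algebra of $\Sigma_0$. This vector space is closed under products, reciprocals of nowhere vanishing functions, Poisson brackets and $\partial/\partial\mu$.

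It contains $H$. By (6) it therefore contains $(\mu-p\cdot X)/D$ and $1/D$, and hence $D$, $\mu-p\cdot X$ and $\frac12|p|^2$. For functions of the shape one has, up to signs,

$$\{\mu-p\cdot X,f\}=Xf,\qquad \{\tfrac12|p|^2,f\}=p\cdot\nabla f,\qquad \{p\cdot\nabla f,\tilde f\}=\langle\nabla f,\nabla\tilde f\rangle .$$

Thus $\mathcal A\subset\mathcal P$.

At a regular shape, choose local coordinates $\varphi_1,\dots,\varphi_N$ from $\mathcal A$. The functions $\theta_0$, $\varphi_j$, $p\cdot\nabla\varphi_j$ and $\mu-p\cdot X$ are then local coordinates at every state with that shape. The Hamiltonian field of $\theta_0$ is the control field up to sign, so the rank there is full.

Any two configurations are joined by a geodesic of $K$, which is a free motion of $\Sigma_0$. The velocities at a given configuration form a connected set. By (F1), all states with regular shape therefore lie in one connected component $\Omega$ of the open set of full rank, and $\Omega$ is invariant.

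The free motion preserves phase volume and the compact sets $\{H\le\text{const}\}$. Recurrent points are dense by Poincaré's theorem, and (F2) applies on $\Omega$. ∎

### *2) Weight and friction*

**Lemma 2.** *(a) Let $\mathcal K\subset\Omega$ be compact. For all small $\varepsilon$, the system $\Sigma_\varepsilon$ joins any two states of $\mathcal K$ with $|u|\le1$, in a uniformly bounded time.*

*(b) Let $z^-$ and $z^+$ have regular shapes. For every small $T$, a torque $\tau\in C_c^\infty(0,T)$ with $|\tau|\le CT^{-2}$ steers (1) from $z^-$ to $z^+$ in time $T$.*

*Proof.* Take $z_0,z_1\in\Omega$. Follow the control given by (F3) at $z_0$ with a fixed control that leads from its endpoint to $z_1$. Vary the first $2N+2$ durations. The inverse function theorem gives controls $u_\zeta$, for $\zeta$ in a closed ball $|\zeta|\le r$, that steer $\Sigma_0$ from $z_0$ to $z_1+\zeta$. Their durations $S_\zeta$ depend smoothly on $\zeta$.

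Apply $u_\zeta$ to $\Sigma_\varepsilon$, starting at $z_0'$. The endpoint differs from a target $z_1'$ by $\zeta+e(\zeta)$, where $e$ is continuous. If $\varepsilon$ and $|z_i'-z_i|$ are small, then $|e|\le r$. Brouwer's theorem gives $\zeta=-e(\zeta)$, so the target is reached exactly. A finite cover of $\mathcal K\times\mathcal K$ proves (a).

For (b), take $z_0=(q^-,0)$ and $z_1=(q^+,0)$, and split $\zeta=(\zeta_q,\zeta_v)$ into position and velocity. On $[0,1]$, the control $S_\zeta^2u_\zeta(S_\zeta s)$ steers $\Sigma_0$ from $z_0$ to $z_1+(\zeta_q,S_\zeta\zeta_v)$. This displacement is a local diffeomorphism of $\zeta$ fixing $0$, so it can serve as the parameter on a smaller ball.

These controls are uniformly bounded and depend continuously on the parameter in $L^1(0,1)$. A common cutoff and mollification places them in $C_c^\infty(0,1)$ and changes their endpoints uniformly by as little as desired. Now repeat the fixed point argument with $\varepsilon=T$, $z_0'=(q^-,T\dot q^-)$ and $z_1'=(q^+,T\dot q^+)$, and undo the scaling. ∎

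### *3) Regular shapes*

**Lemma 3.** *Under (H), every shape that is not flat is regular.*

*Proof.* The first goal is regularity in a punctured neighborhood of a flat shape $\sigma$. Use $x$ as coordinates, so that $y_i=\sigma_i\sqrt{1-x_i^2}$, and drop the index $\sigma$ from $G$ and $\Delta$. The metric is $c+O(|x|^2)$, and (4) gives

$$Y=\text{const}-\tfrac12L_0\,x^TcGx+O(|x|^4),\qquad D=\text{const}-x^TcEx+O(|x|^4),$$

where $E=G\Delta+L_0^2G^2$. Both $G$ and $E$ are self-adjoint for $c$. Since $G$ is invertible, (H) says that $I$, $G$ and $E$ generate all matrices. Also $E\ne0$. This follows from $b>0$ when $N=1$, and from noncommutativity when $N\ge2$.

All the data are invariant under $x\mapsto-x$. Hence each $f\in\mathcal A$ has the form $\text{const}+\frac12x^TcFx+O(|x|^4)$ with $F$ self-adjoint. Let $\mathcal J$ be the vector space of these $F$, and write $F\circ F'=FF'+F'F$. By the definition of $\mathcal A$,

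$$E\in\mathcal J,\qquad \mathcal J\circ\mathcal J\subset\mathcal J,\qquad G\circ\mathcal J\subset\mathcal J .$$

Let $\Pi$ be the $c$-orthogonal projection onto the sum $V$ of the ranges of the elements of $\mathcal J$. If $F_j$ is a basis of $\mathcal J$, then $\Pi$ is a polynomial without constant term in $\sum F_j^2$, so $\Pi\in\mathcal J$. For $v\in V$ one has $Gv+\Pi Gv=(G\circ\Pi)v\in V$. Thus the nonzero space $V$ is invariant under $G$ as well as $E$, and it must be $\mathbb R^N$. It follows that $I\in\mathcal J$ and $G\in\mathcal J$.

Next, $[Z]=Z+Z^*$ belongs to $\mathcal J$ for every word $Z$ in $G$ and $E$. This is the two-generator case of a theorem of Cohn [18], and it follows by induction on the length. Let $B$ denote either letter.

- If $Z=BZ'B$, then $2[Z]=B\circ(B\circ[Z'])-B^2\circ[Z']\in\mathcal J$.
- The identity $B\circ[Z']=[BZ']+[Z'B]$ shows that a cyclic shift changes the sign of $[Z]$ modulo $\mathcal J$. This settles every word with two cyclically adjacent equal letters.
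- The remaining words of length at least two are $(GE)^k$ and $(EG)^k$. Their shifts are their adjoints, so $2[Z]\in\mathcal J$.

Words span all matrices, so $\mathcal J$ contains all self-adjoint matrices. In particular, $\mathcal A$ contains functions $f_{jk}=\text{const}+x_jx_k+O(|x|^4)$. If $x\ne0$ is small and $|x_j|$ is its largest coordinate, the Jacobian of $f_{j1},\dots,f_{jN}$ is $2x_j^N+O(|x|^{N+2})\ne0$. This proves the first goal.

Finally, let $\Psi_t$ be the flow of $X$. Suppose that a nonzero tangent vector $v$ is annihilated by $df$ for all $f\in\mathcal A$. The analytic function $t\mapsto df(d\Psi_t\,v)$ has derivatives $d(X^kf)(v)=0$ at $t=0$, so it vanishes identically. Hence the shapes that are not regular form an invariant set of $\Psi_t$.

But $\Psi_t$ is the gradient flow of $Y=L_0\sum h_i\sin\theta_i$, whose critical points are exactly the flat shapes. Every other orbit tends to a flat shape without reaching it, and so enters one of the regular punctured neighborhoods. ∎

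### *4) Thin bars*

A matrix is *totally nonnegative* (TN) if all its minors are nonnegative. Let $\operatorname{var}(v)$ count the sign changes of a vector, ignoring zeros. Two standard facts are needed [19].

- If $B$ is invertible and TN, then so is $OB^{-1}O$, where $O=\operatorname{diag}(1,-1,1,\dots)$.
- For such $B$ and $v\neq0$, $\operatorname{var}(Bv)\le\operatorname{var}(v)$. If equality holds, the first nonzero entries of $v$ and $Bv$ have the same sign.

**Lemma 4.** *For any chain of thin bars, the entries of $w=c^{-1}h$ strictly alternate in sign, and the upright and hanging shapes are regular.*

*Proof.* Let $\ell$ be arclength along the chain and $dm$ its mass distribution. Put $r_i(\ell)=\int_{\text{bar }i}\mathbf 1_{t<\ell}\,dt$. Then

$$h_i=\int r_i\,dm,\qquad c_{ij}=\int r_ir_j\,dm,\qquad d_i:=L_ih_i-c_{ii}=\int r_i(L_i-r_i)\,dm>0 .$$

The ordered minors of the kernel $\mathbf 1_{t<\ell}$ are $0$ or $1$. By the Cauchy-Binet formula, $c$ is TN.

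The piecewise linear function $1-\sum w_ir_i$ is orthogonal in $L^2(dm)$ to every $r_i$. It is therefore orthogonal to the hat functions centered at the outer ends of the $N$ bars. The Gram matrix of these hat functions is positive definite and tridiagonal, with positive off-diagonal entries $d_i/L_i^2$.

Let $e_0=1,e_1,\dots,e_N$ be the values of $1-\sum w_ir_i$ at the successive ends. The Gram matrix maps $(e_1,\dots,e_N)$ to $(-d_1/L_1^2,0,\dots,0)$, and Cramer's rule gives $(-1)^ie_i>0$. Hence $w_i=(e_{i-1}-e_i)/L_i$ has sign $(-1)^{i-1}$.

Near the upright or hanging shape, use $y$ as coordinates and put $W=\operatorname{diag}(w)$. The metric is $c+\operatorname{diag}(y)\,c\operatorname{diag}(y)+O(|y|^4)$, and $dY=L_0h$. Consequently

$$X(0)=L_0w,\qquad D=D(0)+y^TcFy+O(|y|^4),\qquad F=I+L_0^2c^{-1}WcW .$$

Define $\varphi_1=XD$ and $\varphi_{k+1}=\langle\nabla D,\nabla\varphi_k\rangle$. These functions lie in $\mathcal A$, and $\nabla\varphi_k(0)=L_0(2F)^kw$.

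Suppose that these gradients do not span. Their $c$-orthogonal complement then contains an eigenvector $v$ of $F$, and

$$WcWv=\rho\,cv,\qquad \rho>0,\qquad h\cdot v=0 .$$

Let $v_i$ be its first nonzero entry. For $j\le i$,

$$(cv)_j=L_j\,h\cdot v-d_jv_j=-d_jv_j .$$

So $v$ and $cv$ begin with opposite signs, and $\operatorname{var}(cv)<\operatorname{var}(v)$.

On the other hand, $v=\rho\,W^{-1}c^{-1}W^{-1}(cv)$. The matrix $W^{-1}c^{-1}W^{-1}$ is TN because $w$ alternates. Thus $\operatorname{var}(v)\le\operatorname{var}(cv)$, a contradiction. ∎

### *5) Controllability*

**Theorem 1.** *Assume (H), which always holds for $N=1$. For any states $z^-,z^+$ and any $T>0$, some torque $\tau\in C_c^\infty(0,T)$ steers (1) from $z^-$ to $z^+$ in time $T$. If $q^-\ne q^+$ and neither shape is flat, then for small $T$ the infimum over all steering torques satisfies*

$$C^{-1}T^{-2}\le\inf\|\tau\|_\infty\le CT^{-2}. \tag{7}$$

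*Proof.* Lemmas 2(b) and 3 give the upper bound, and (2) gives the lower bound.

For arbitrary $T$, first suppose that neither shape is flat. Move quickly from $z^-$ to the hanging equilibrium, wait there, and move quickly to $z^+$.

A shape cannot remain flat during a time interval, since (5) would reduce to $gh_i\sigma_i=0$. The motion with $\tau=0$ is analytic, so it is not flat at any sufficiently small positive or negative time. Adding short free motions at the two ends covers all remaining states. ∎

**Theorem 2.** *Let the links be thin bars with arbitrary lengths and mass distributions.*

*(a) The conclusions of Theorem 1 hold for all end states whose shapes lie in a certain open dense set of full measure. This set contains the upright and hanging shapes.*

*(b) If the system is controllable, it is controllable in any time.*

*(c) For $N=2$ and $R=0$, the system is controllable if and only if $c\,(1,-1)^T$ is not a multiple of $h$. For uniform bars this means*

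$$m_1L_1\ne(2m_1+m_2)L_2. \tag{8}$$

*Proof.* (a) The Jacobian of the functions $\varphi_1,\dots,\varphi_N$ of Lemma 4, with respect to $\theta$, is analytic. It is nonzero at the upright and hanging shapes, so the set where it is nonzero has the stated properties. The proof of Theorem 1 applies on that set.

(b) By controllability and approximation, some piecewise constant torque takes $z^-$ to a shape where this Jacobian is nonzero. The final value of the Jacobian is an analytic function of the durations of the pieces. It is therefore nonzero for some arbitrarily small positive durations, and it stays nonzero when the torque is smoothed. Argue in the same way backward from $z^+$, and apply (a) in between.

(c) The two entries of $\Delta_\sigma$ agree exactly when $c\sigma$ is a multiple of $h$. Lemma 4 excludes this for $\sigma=\pm(1,1)$. So the stated condition implies (H), and Theorem 1 applies.

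Conversely, suppose that $c\sigma=kh$ for $\sigma=(1,-1)$. Then $\sigma\cdot h\neq0$, because $k\,\sigma\cdot h=\sigma^Tc\sigma>0$. For $\theta_1=\psi$ and $\theta_2=\psi+\pi$, equation (5) becomes

$$\sigma_ih_i\big[k\ddot\psi+L_0\ddot\theta_0\cos\psi-k\dot\theta_0^2\sin\psi\cos\psi-g\sin\psi\big]=0,\qquad i=1,2 .$$

A chain locked in this folded position obeys the arm equation and the sum of these two equations. Since $\sigma\cdot h\ne0$, it obeys both. By uniqueness of solutions, no torque can leave the set $\{\theta_2=\theta_1+\pi,\ \dot\theta_2=\dot\theta_1\}$.

Substituting $l_i=L_i/2$ and $I_i=m_iL_i^2/12$ gives (8). ∎

For example, two uniform bars of equal mass fail to be controllable exactly when $L_1=3L_2$. The obstruction resembles Veltmann's bell that swings together with its clapper [20], but here it persists under every input.

### *6) Growth near the horizontal position*

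From now on $N=1$ and $R=0$, so $b$, $c$ and $h$ are numbers. Primes denote derivatives in the scaled time $s$. The linearization at the horizontal position, derived in step 7, is

$$\xi''=(\alpha\mu'-\beta\mu^2)\xi,\quad |\mu'|\le1,\qquad \alpha=\frac{L_0h}{c(a+b)},\quad \beta=\frac{b}{c(a+b)^2}. \tag{9}$$

A *loop* is a 1-Lipschitz function $\mu$ on an interval $[0,S]$ that vanishes at both ends. Let $\Phi$ be its transition matrix in (9), and define the largest Floquet exponent

$$\lambda=\sup_{\text{loops with }S>0}\frac1S\log(\text{spectral radius of }\Phi). \tag{10}$$

Put $\kappa=\alpha+2\sqrt\beta$ and $\omega=(\kappa+\beta\mu^2)^{1/2}$. Solutions will be measured by the norm $n=(\xi'^2+\omega^2\xi^2)^{1/2}$. The next lemma adapts the irreducibility argument of joint spectral radius theory [21] to the unbounded variable $\mu$.

**Lemma 5.** *One has $0<\lambda\le\sqrt\kappa$, and there is $C_0\ge1$ with the following properties.*

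*(a) Every solution of (9) satisfies $n(s_2)\le C_0e^{\lambda(s_2-s_1)}n(s_1)$ for $s_2\ge s_1$.*

*(b) For every $S\ge0$ and every initial vector, some loop of duration at most $S+C_0$ multiplies $n$ by at least $C_0^{-1}e^{\lambda S}$.*

*Proof.* Since $nn'=(\alpha\mu'+\kappa)\xi\xi'+\beta\mu\mu'\xi^2$,

$$|(\log n)'|\le\frac{(\alpha+\kappa)/2+\sqrt\beta}{\omega}=\frac\kappa\omega\le\sqrt\kappa. \tag{11}$$

In particular $\lambda\le\sqrt\kappa$.

The loop $\mu=0$ of duration $s$ has matrix $P_s=\begin{pmatrix}1&s\\0&1\end{pmatrix}$. Let $Q$ be the matrix of a short nonzero loop. The solution starting at $(1,0)$ stays positive along this loop, and

$$(\xi'/\xi)'=\alpha\mu'-\beta\mu^2-(\xi'/\xi)^2 .$$

Integration gives $Q_{21}<0$. Hence $\operatorname{tr}(P_sQ)=\operatorname{tr}Q+sQ_{21}$ is unbounded, and $\lambda>0$.

Because $Q_{21}\ne0$, the loop matrices $I,P_1,Q,P_1Q,QP_1$ span all $2\times2$ matrices. Let $F$ range over these five. Compactness of unit spheres gives, for all matrices $\Phi$ and vectors $v$,

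$$\|\Phi\|\le C\max_F|\operatorname{tr}(\Phi F)|,\qquad \|\Phi\|\,|v|\le C\max_F|\Phi Fv|. \tag{12}$$

By the first inequality and (10), every loop of duration $S$ satisfies $\|\Phi\|\le Ce^{\lambda S}$.

Choose $\mu_*$ so that $\kappa/\omega\le\lambda/2$ whenever $|\mu|\ge\mu_*$. Take any 1-Lipschitz $\mu$ on $[0,S]$, and let its *gain* $\Gamma$ be the largest ratio $n(S)/n(0)$. If $|\mu|>\mu_*$ throughout, then $\Gamma\le e^{\lambda S/2}$ by (11).

Otherwise, let $S_1$ be the time between the first and last instants at which $|\mu|\le\mu_*$. Two ramps complete that piece to a loop of duration at most $S_1+2\mu_*$. If $\Phi$ is the matrix of this loop, (11) gives

$$\Gamma\le Ce^{\lambda(S-S_1)/2}\|\Phi\|\le Ce^{\lambda(S+S_1)/2}. \tag{13}$$

This proves (a).

The supremum of the gains on $[0,S]$ is at least $e^{\lambda S}$. Otherwise, cutting repeated loops into pieces of length $S$ would bound all the exponents in (10) by a number smaller than $\lambda$. Choose $\mu$ with $\Gamma\ge\frac12e^{\lambda S}$.

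For large $S$, (13) applies and forces $S-S_1\le C$. It follows that $\|\Phi\|\ge C^{-1}e^{\lambda S}$. By the second inequality in (12), preceding this loop with one of the five fixed loops proves (b). For bounded $S$ the empty loop suffices. ∎

### *7) Minimum time*

Assign to each state the number

$$\nu=\begin{cases}0&\text{if }\cos\theta_1\ne0,\\ 1&\text{if }\cos\theta_1=0\text{ and }\dot\theta_1\ne0,\\ 2&\text{if }\cos\theta_1=0\text{ and }\dot\theta_1=0.\end{cases}$$

**Theorem 3.** *Let $N=1$ and $R=0$, and let $z^-,z^+$ have different pendulum angles. The infimum $T_M$ of the transfer times under $|\tau|\le M$ satisfies*

$$T_M=\frac{\nu(z^-)+\nu(z^+)}{2\lambda}\,\frac{\log M}{\sqrt M}+O\!\left(\frac1{\sqrt M}\right)\qquad(M\to\infty). \tag{14}$$

*Proof.* Work in $\Sigma_\varepsilon$ with $\varepsilon=M^{-1/2}$ and $|u|\le1$. The claim is that each end contributes $\nu\lambda^{-1}\log(1/\varepsilon)+O(1)$ to the scaled time. Time reversal and the symmetry $(q,\tau)\mapsto(-q,-\tau)$ reduce the analysis of a horizontal end to a departure from $\theta_1=\pi/2$.

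*Reduction.* Use subscripts $\theta$ for derivatives in $\theta_1$. Substitute $\theta_0'=(\mu-Y_\theta\theta_1')/A$ in the scaled equation (5), and put

$$m=c-Y_\theta^2/A>0,\qquad \xi=\int_{\pi/2}^{\theta_1}\sqrt m\,d\theta .$$

The terms in $\mu\theta_1'$ cancel, leaving

$$\xi''=m^{-1/2}\Big(-\frac{Y_\theta}{A}\,u+\frac{A_\theta}{2A^2}\,\mu^2+\varepsilon^2gh\sin\theta_1\Big),\qquad \mu'=u. \tag{15}$$

The coefficients of $u$ and $\mu^2$ are bounded odd functions of $\xi$, with slopes $\alpha$ and $-\beta$ at zero. Also $(1+\mu^2)|\xi|^3\le Cn^3$. Thus (15) is (9) with a forcing term bounded by $C_1(\varepsilon^2+n^3)$.

Put $C_2=C_0C_1(1+4C_0^3)/\lambda$, and fix a small $\delta>0$ with $C_2\delta^2<C_0$. Let $\eta$ satisfy $n(0)\le\eta$ and $\varepsilon^2\le\delta^2\eta$. Then, for every control and as long as $\eta e^{\lambda s}\le\delta$,

$$n(s)\le2C_0\eta e^{\lambda s}. \tag{16}$$

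Indeed, while (16) holds, variation of constants and Lemma 5(a) bound the distance from the corresponding solution of (9) by

$$C_0C_1\int_0^se^{\lambda(s-t)}\big(\varepsilon^2+8C_0^3\eta^3e^{3\lambda t}\big)dt\le C_2\delta^2\eta e^{\lambda s}. \tag{17}$$

That linear solution has norm at most $C_0\eta e^{\lambda s}$, so (16) holds strictly and persists.

*Lower bound.* At a horizontal end take $\eta=n(0)+\varepsilon^2/\delta^2$, which is of exact order $\varepsilon^\nu$. By (16), the pendulum stays within $C\delta$ of its end angle for a scaled time

$$\lambda^{-1}\log(\delta/\eta)=\nu\lambda^{-1}\log(1/\varepsilon)+O(1).$$

For small $\delta$, the neighborhoods of the two end angles are disjoint, so the two times add.

*Upper bound.* At a horizontal end, first bring $\mu$ to zero, which takes scaled time $O(\varepsilon)$. Then hold $u=0$ for a fixed time $S_0$, and let $\eta$ be the resulting value of $n$.

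If $\nu=1$, then $\eta$ is of exact order $\varepsilon$. If $\nu=2$, (15) gives $\xi=O(\varepsilon^2)$ and $\xi'=(ghS_0/\sqrt c+o(1))\varepsilon^2$. So, for large fixed $S_0$, in both cases $\eta$ is of exact order $\varepsilon^\nu$ and $\varepsilon^2\le\delta^2\eta$.

Define $S$ by $\eta e^{\lambda(S+C_0)}=\delta$, and apply the loop of Lemma 5(b). The linear solution ends with norm at least $C_0^{-1}e^{-\lambda C_0}\delta$. By (17), the error is at most $C_2\delta^3$. For small fixed $\delta$, the state therefore reaches the compact set

$$\big\{\mu=0,\ \ \tfrac12C_0^{-1}e^{-\lambda C_0}\delta\le n\le2C_0\delta\big\}$$

within scaled time $\nu\lambda^{-1}\log(1/\varepsilon)+O(1)$.

This set lies in $\Omega$. Each of its states either is not flat, or has $\xi'\ne0$ and leaves the flat shape under the free motion of $\Sigma_0$. An end state with $\nu=0$ already lies in a fixed compact subset of $\Omega$ after scaling. Lemma 2(a) joins the two ends in a further scaled time $O(1)$. ∎

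## 8. Conclusions

In the model of [1], a single motor connects any two points of the full phase space in any prescribed time, for all parameter values. The same holds for any number of links under (H), with or without viscous friction. Every chain of thin bars can be swung up from rest to rest in time $T$ with a torque of order $T^{-2}$, and this order is optimal.

Some condition on the parameters is unavoidable, because certain folded chains move as one rigid body under every torque. For two frictionless thin bars the exact condition was found. Whether (H) is necessary for longer chains is left open.

At a horizontal position the motor can only amplify a displacement started by the link's own velocity or by gravity. This produces the logarithm in (14), whose coefficient is characterized by (10) but not evaluated in closed form. The steering torques are open-loop and are obtained by an existence argument.
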